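\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Lengthening a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\finishproof{$\spadesuit$ \medskip}
\def\remark{\medskip\noindent{\bf Remark: }}
\def\R{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We prove that when the same amount $t$ is added to every edge of a
Euclidean $n$-simplex, the $n$th root of the volume is a concave function
of $t$. This gives a sharp inequality of Brunn-Minkowski type, which
strengthens Schwartz's inequality for tetrahedra and extends it to all
dimensions. The proof needs no computer. We also show that lengthening
increases the volume of every hyperbolic simplex, and that it can decrease
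the volume of a spherical one.
\end{abstract}

\section{Introduction}

Daryl Cooper asked whether a tetrahedron survives, and gains volume, when
each of its six edges is made one unit longer. Schwartz [{\bf S}, Theorem
1.1] showed that it does, and that the volume is multiplied by at least
\begin{equation}
\label{old}
\bigg(1+\frac{6}{\sum_{i<j} d_{ij}}\bigg)^3,
\end{equation}
where the $d_{ij}$ are the edge lengths. His proof is computer assisted.
The appendix of [{\bf S}] gives an argument of Doyle and Rivin which shows
that the volume increases in every dimension, but which gives no explicit
factor. We know of no later improvement of either result. Here we find, in
every dimension, the best bound in terms of the original volume.

Fix $n \geq 2$ and put $N=n+1$. By a {\it list\/} we mean a real symmetric
$N \times N$ matrix $D=\{d_{ij}\}$ with zero diagonal. As in [{\bf S}], the
list is {\it simplicial\/} if it records the edge lengths of a
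nondegenerate simplex $\Delta_0 \subset \R^n$. We write $\bar d$ for the
mean of the edge lengths. Let $D+t$ be the list obtained by adding $t$ to
the off-diagonal entries, and let $\Delta_t$ be the corresponding simplex.
The {\it size\/} $\ell(t)$ of $\Delta_t$ is the edge length of the regular
simplex having the same volume. Thus $\ell(t)$ is a constant multiple of
$\vol(\Delta_t)^{1/n}$.

\begin{theorem}
\label{main}
If $D$ is simplicial then so is $D+t$ for all $t \geq 0$. The function
$\ell(t)$ is concave, and $\ell(t)-t$ is non-decreasing with limit
$\bar d$. Consequently, for $t>0$,
\begin{equation}
\label{new}
\frac{\vol(\Delta_t)}{\vol(\Delta_0)}
\geq \bigg(1+\frac{t}{\ell(0)}\bigg)^n
\geq \bigg(1+\frac{t}{\bar d}\bigg)^n.
\end{equation}
Both inequalities are equalities when $\Delta_0$ is regular. Otherwise both
are strict, and $\ell$ is strictly concave.
\end{theorem}

When $n=3$ and $t=1$, the right side of (\ref{new}) is Schwartz's bound
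(\ref{old}). The middle term is larger, and it tends to infinity as
$\Delta_0$ flattens out. If $R_t$ denotes the regular simplex of edge
length $t$, the first inequality reads
$$\vol(\Delta_t)^{1/n} \geq \vol(\Delta_0)^{1/n}+\vol(R_t)^{1/n}.$$
So, among all simplices of a given volume, the regular one gains the least.
There is no such inequality for the sum of two arbitrary simplicial lists,
because for $n \geq 3$ the sum need not be simplicial. See [{\bf R}, \S 2].
Rivin also shows in [{\bf R}] that the volume is log-concave as a function
of the {\it squared\/} edge lengths.

We can say more about the shape of $\Delta_t$. Take an affine map from
$R_1$ onto $\Delta_t$. We call the singular values
$s_1(t) \leq \cdots \leq s_n(t)$ of its linear part the {\it stretches\/}
of $\Delta_t$, and we abbreviate $s_j=s_j(0)$. The size is the geometric
mean of the stretches.

\begin{theorem}
\label{stretch}
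For $t \geq 0$ and $k=1,\dots,n$,
$$s_1(t)+\cdots+s_k(t) \geq s_1+\cdots+s_k+kt.$$
Moreover, $\vol(\Delta_t)/\vol(\Delta_0) \geq \prod_{j=1}^n (1+t/s_j)$.
\end{theorem}

By the convexity of $x \mapsto \log(1+te^{-x})$, this volume bound implies
the first inequality in (\ref{new}). The partial sums are needed: we will
give a tetrahedron with $s_2(t)<s_2+t$. The altitudes, on the other hand,
can be estimated one at a time.

\begin{theorem}
\label{alt}
In passing from $\Delta_0$ to $\Delta_t$, each altitude grows by at least
the altitude of $R_t$, and the inradius grows by at least the inradius of
$R_t$.
\end{theorem}

Theorems \ref{main} and \ref{stretch} come from one matrix inequality. Let
$W \subset \R^N$ be the hyperplane of vectors whose coordinates sum to $0$.
A list $Q=\{q_{ij}\}$ defines a symmetric operator $\Gamma(Q)$ on $W$ by
\begin{equation}
\label{gamma}
\langle \Gamma(Q)u,u\rangle=-\sum_{i,j} q_{ij}u_iu_j.
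\end{equation}
Let $Q \circ Q=\{q_{ij}^2\}$. We always number eigenvalues in increasing
order, $\lambda_1 \leq \lambda_2 \leq \cdots$.

\begin{theorem}
\label{key}
For every list $Q$ and every $k=1,\dots,n$,
$$\sum_{j=1}^k \lambda_j\big(\Gamma(Q \circ Q)\big)
\leq \sum_{j=1}^k \lambda_j\big(\Gamma(Q)\big)^2.$$
\end{theorem}

The argument of Doyle and Rivin rests on the classical fact that the square
roots of the edge lengths of a simplex are again the edge lengths of a
simplex. We start from the same fact, and Theorem \ref{key} makes it
quantitative. In \S 2 we deduce Theorems \ref{main} and \ref{stretch} from
Theorem \ref{key}. In \S 3 we prove Theorem \ref{key} by reducing it to
Schur's inequality for three real numbers. In \S 4 we prove Theorem
\ref{alt}.

Schwartz also asked what happens in hyperbolic and spherical geometry. In
\S 5 we prove the following result. Let $v(\ell)$ be the volume of the
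regular hyperbolic $n$-simplex of edge length $\ell$.

\begin{theorem}
\label{curved}
\leavevmode
\begin{enumerate}
\item If $D$ is the list of a hyperbolic $n$-simplex, then so is $D+t$ for
all $t \geq 0$, and the volume is strictly increasing in $t$.
\item The comparison with the regular simplex fails in hyperbolic space
when $n \geq 3$. If $d_{12}+d_{34} \neq d_{13}+d_{24}$ and
$\vol(\Delta_0)=v(\ell)$, then $\vol(\Delta_t)<v(\ell+t)$ for all large
$t$.
\item There is a spherical tetrahedron having a lengthening of smaller
volume.
\end{enumerate}
\end{theorem}

Some questions remain. We have not found a quantitative hyperbolic theorem
having Theorem \ref{main} as a limiting case. In particular, we do not know
whether $\vol(\Delta_t)^{1/n}$ is concave in hyperbolic space, or whether
$\vol(\Delta_t)/v(\bar d+t)$ is non-decreasing there. We also do not treat
the results in [{\bf S}] about non-simplicial lists, or about lengthening
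only some of the edges.

\section{Simplices and Operators}

\subsection{The Gram Operator}

Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. We take the points
$e_i/\sqrt 2$ as the vertices of $R_1$. Its edges
$e_{ij}=(e_i-e_j)/\sqrt 2$ are unit vectors in $W$. Equation \ref{gamma}
gives
\begin{equation}
\label{basic}
\langle \Gamma(Q)e_{ij},e_{ij}\rangle=q_{ij}, \hskip 30pt
\tr \Gamma(Q)=\frac{1}{N}\sum_{i,j}q_{ij}=n \bar q.
\end{equation}
In particular, $\Gamma(Q)$ determines $Q$. If all the off-diagonal entries
of $Q$ are $1$, then $\Gamma(Q)=I$.

Given a list $D$ with positive off-diagonal entries, we set
$$A=\Gamma(D \circ D), \hskip 30pt B=\Gamma(D).$$
The next two lemmas are classical; see Schoenberg [{\bf Sc1}], [{\bf Sc2}].
We include their short proofs.

\begin{lemma}
\label{gram}
$D$ is simplicial if and only if $A$ is positive definite. In this case the
eigenvalues of $A$ are $s_1^2,\dots,s_n^2$, and $\det A=\ell(0)^{2n}$.
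\end{lemma}

\startproof
Suppose that $D$ is realized by vertices $x_1,\dots,x_N$. The affine map
taking $e_i/\sqrt 2$ to $x_i$ has linear part $Lu=\sqrt 2 \sum u_ix_i$. For
$u \in W$,
\begin{equation}
\label{norm}
\|Lu\|^2=2\Big\|\sum u_ix_i\Big\|^2
=-\sum_{i,j}u_iu_j\|x_i-x_j\|^2=\langle Au,u\rangle.
\end{equation}
Hence $A=L^*L$ is positive definite, with the stated eigenvalues and
determinant. Conversely, if $A$ is positive definite, then by (\ref{basic})
the isomorphism $A^{1/2}$ takes $e_{ij}$ to a vector of length $d_{ij}$.
\finishproof

\begin{lemma}
\label{root}
If $D$ is simplicial then $B$ is positive semidefinite.
\end{lemma}

\startproof
Given real numbers $a_1,\dots,a_N$, let $\chi_i$ be the indicator function
of $(a_i,\infty)$. Then $|a_i-a_j|=\int(\chi_i-\chi_j)^2$. So, for
$u \in W$,
$$-\sum_{i,j} u_iu_j|a_i-a_j|=2\int \Big(\sum u_i\chi_i\Big)^2 \geq 0.$$
Take $a_i=\langle x_i,\theta\rangle$ and average over unit vectors
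$\theta$. The average of $|a_i-a_j|$ is a fixed positive multiple of
$d_{ij}$.
\finishproof

From now on, $D$ is simplicial. Expanding $(d_{ij}+t)^2$, we see that the
operator which plays the role of $A$ for the list $D+t$ is
\begin{equation}
\label{pencil}
A_t=A+2tB+t^2I.
\end{equation}
This formula is familiar from Cailliez's work [{\bf C}] on the additive
constant problem in statistics. By the two lemmas, $A_t$ is positive
definite for $t \geq 0$. Hence $D+t$ is simplicial.

\subsection{Partial Sums}

For $x,y \in \R^n$, we write $x \succeq y$ if
$x_1+\cdots+x_k \geq y_1+\cdots+y_k$ for all $k$. We need three standard
facts.

First, summation by parts shows that
\begin{equation}
\label{abel}
x \succeq y, \quad c_1 \geq \cdots \geq c_n \geq 0
\quad \Longrightarrow \quad \sum c_j(x_j-y_j) \geq 0.
\end{equation}

Second, Ky Fan's principle [{\bf F}] says that a symmetric operator $X$
satisfies
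\begin{equation}
\label{fan}
\lambda_1(X)+\cdots+\lambda_k(X)=\min \sum_{j=1}^k \langle Xu_j,u_j\rangle,
\end{equation}
where the minimum is over orthonormal $u_1,\dots,u_k$. In particular, the
left side is a superadditive function of $X$.

The third fact is as follows. We apply functions to vectors one coordinate
at a time.

\begin{lemma}
\label{concave}
Suppose that $x$ and $y$ have positive entries, that
$x_1 \leq \cdots \leq x_n$, and that $x \succeq y$. Then
$\sqrt x \succeq \sqrt y$ and $\log x \succeq \log y$.
\end{lemma}

\startproof
Let $\phi$ be either function. By concavity,
$\phi(x_j)-\phi(y_j) \geq \phi'(x_j)(x_j-y_j)$. The numbers $\phi'(x_j)$
are positive and non-increasing. Apply (\ref{abel}) with $c_j=\phi'(x_j)$
for $j \leq k$ and $c_j=0$ for $j>k$.
\finishproof

\subsection{Proof of Theorem \ref{stretch}}

For the rest of \S 2 we assume Theorem \ref{key}. Let $s=(s_1,\dots,s_n)$,
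and let $b=(b_1,\dots,b_n)$ be the vector of eigenvalues of $B$.

\begin{corollary}
\label{bs}
$b \succeq s$. In particular, $B$ is positive definite.
\end{corollary}

\startproof
Theorem \ref{key}, applied to $Q=D$, says that $b^2 \succeq s^2$. By Lemma
\ref{root}, we have $b_j \geq 0$. So the entries of $b^2$ are in increasing
order, and the first is at least $s_1^2>0$. Now take square roots, using
Lemma \ref{concave}.
\finishproof

By (\ref{pencil}), (\ref{fan}) and Corollary \ref{bs},
$$\sum_{j=1}^k s_j(t)^2 \geq \sum_{j=1}^k (s_j^2+2tb_j+t^2)
\geq \sum_{j=1}^k (s_j+t)^2.$$
Taking square roots with Lemma \ref{concave} gives the first statement of
Theorem \ref{stretch}. Taking logarithms with the same lemma gives
$\prod s_j(t) \geq \prod(s_j+t)$, which is the second statement.

\medskip\noindent{\bf Example:}
Consider the tetrahedron with $d_{12}=d_{34}=4$, $d_{13}=d_{24}=5$ and
$d_{14}=d_{23}=6$. The eigenvectors of $A_t$ are $(1,-1,-1,1)$,
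$(1,-1,1,-1)$ and $(1,1,-1,-1)$, and the eigenvalues are
$$(3+t)^2-4, \hskip 20pt (5+t)^2+2, \hskip 20pt (7+t)^2-4.$$
So $s_2(t)-t$ is strictly decreasing.

\remark
Corollary \ref{bs} and Lemma \ref{concave} give $\det B \geq \ell(0)^n$.
That is, the simplex with edge lengths $\sqrt{d_{ij}}$ has size at least
$\sqrt{\ell(0)}$. For $n=2$ this is the Finsler-Hadwiger inequality
[{\bf FH}].

\subsection{Proof of Theorem \ref{main}}

Let $C=A^{-1/2}BA^{-1/2}$.

\begin{lemma}
\label{trace}
$\tr C^2 \geq \tr A^{-1}$.
\end{lemma}

\startproof
Choose an orthonormal basis of $W$ with $Au_j=s_j^2u_j$, and put
$\beta_j=\langle Bu_j,u_j\rangle$. By (\ref{fan}) and Corollary \ref{bs},
we have $\beta \succeq b \succeq s$. In this basis the diagonal entries of
the symmetric matrix $C$ are $\beta_j/s_j^2$. Therefore
$$\tr C^2-\tr A^{-1} \geq \sum_j \frac{\beta_j^2-s_j^2}{s_j^4}
\geq 2\sum_j \frac{\beta_j-s_j}{s_j^3} \geq 0.$$
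The last step is (\ref{abel}).
\finishproof

\begin{lemma}
\label{second}
$\ell''(0) \leq 0$, with equality only if $\Delta_0$ is regular.
\end{lemma}

\startproof
Let $\psi(t)=\log \det A_t$, so that $\ell=\exp(\psi/2n)$. Equation
\ref{pencil} gives
$$\psi'(0)=2\tr C, \hskip 30pt \psi''(0)=2\tr A^{-1}-4\tr C^2.$$
Hence
$$\frac{n\,\ell''(0)}{\ell(0)}=
\Big(\tr A^{-1}-\tr C^2\Big)+\Big(\frac{(\tr C)^2}{n}-\tr C^2\Big).$$
The first term is non-positive by Lemma \ref{trace}. The second is
non-positive by the Cauchy-Schwarz inequality, and it vanishes only if
$C=cI$ for some $c$. In that case $B=cA$. By (\ref{basic}), this forces
$d_{ij}=cd_{ij}^2$ for all $i,j$, and so $\Delta_0$ is regular.
\finishproof

Applying Lemma \ref{second} to each list $D+t$, we see that $\ell$ is
concave, and strictly concave unless $\Delta_0$ is regular. As
$t \to \infty$, Equations \ref{pencil} and \ref{basic} give
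$$\ell(t)=t\,\det\big(I+2t^{-1}B+t^{-2}A\big)^{1/2n}
=t+\frac{\tr B}{n}+O(1/t)=t+\bar d+O(1/t).$$
A concave function on $[0,\infty)$ with a finite limit is non-decreasing,
and it is strictly increasing if it is strictly concave. Applying this to
$\ell(t)-t$, we get
$$\ell(0) \leq \ell(t)-t \leq \bar d$$
for $t>0$. Both inequalities are strict unless $\Delta_0$ is regular, and
in that case all three terms agree. Since
$\vol(\Delta_t)/\vol(\Delta_0)=(\ell(t)/\ell(0))^n$, this proves Theorem
\ref{main}.

\section{The Matrix Inequality}

\subsection{An Inequality for Spectral Projections}

Let $X$ be a real symmetric $N \times N$ matrix, with eigenvalues
$\lambda_1 \leq \cdots \leq \lambda_N$ and orthonormal eigenvectors
$u_1,\dots,u_N$. We write $u_a(i)$ for the $i$th coordinate of $u_a$. Let
$\Pi$ be the orthogonal projection onto the span of $u_1,\dots,u_k$. Define
\begin{equation}
\label{S}
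S=\tr(\Pi X^2)-2\sum_i (\Pi X)_{ii}X_{ii}+\sum_{i,j}\Pi_{ij}X_{ij}^2.
\end{equation}

\begin{lemma}
\label{schur}
$S \geq 0$.
\end{lemma}

\startproof
Consider the numbers
$$T_{abc}=\sum_i u_a(i)u_b(i)u_c(i),$$
which are symmetric in $a,b,c$. Suppose that $F,G,H$ are matrices having
the $u_a$ as eigenvectors, with eigenvalues $f_a,g_a,h_a$. Since
$F_{ij}=\sum_a f_au_a(i)u_a(j)$, and likewise for $G$ and $H$,
\begin{equation}
\label{triple}
\sum_{i,j}F_{ij}G_{ij}H_{ij}=\sum_{a,b,c}T_{abc}^2\,f_ag_bh_c.
\end{equation}
Let $\pi_a=1$ for $a \leq k$ and $\pi_a=0$ for $a>k$. We apply
(\ref{triple}) to the four triples
$$(\Pi X^2,I,I), \hskip 15pt (\Pi X,X,I), \hskip 15pt (\Pi X,I,X),
\hskip 15pt (\Pi,X,X),$$
and add the results with signs $+,-,-,+$. This gives
$$S=\sum_{a,b,c}T_{abc}^2\,\pi_a(\lambda_a-\lambda_b)(\lambda_a-\lambda_c).$$
By the symmetry of $T$, we have $3S=\sum T_{abc}^2\sigma_{abc}$, where
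$$\sigma_{abc}=\pi_a(\lambda_a-\lambda_b)(\lambda_a-\lambda_c)
+\pi_b(\lambda_b-\lambda_a)(\lambda_b-\lambda_c)
+\pi_c(\lambda_c-\lambda_a)(\lambda_c-\lambda_b).$$

It remains to see that $\sigma_{abc} \geq 0$. This is a form of Schur's
inequality [{\bf HLP}], and the usual proof applies. Since $\sigma_{abc}$
is symmetric, we may assume that $a \leq b \leq c$. Then
$\lambda_a \leq \lambda_b \leq \lambda_c$ and
$\pi_a \geq \pi_b \geq \pi_c \geq 0$. Both terms in
$$\sigma_{abc}=(\lambda_b-\lambda_a)
\big[\pi_a(\lambda_c-\lambda_a)-\pi_b(\lambda_c-\lambda_b)\big]
+\pi_c(\lambda_c-\lambda_a)(\lambda_c-\lambda_b)$$
are therefore non-negative.
\finishproof

\subsection{Proof of Theorem \ref{key}}

Let $u_1,\dots,u_n \in W$ be orthonormal eigenvectors of $\Gamma(Q)$, with
eigenvalues $\lambda_1 \leq \cdots \leq \lambda_n$. We extend $\Gamma(Q)$
to a symmetric matrix $X$ on $\R^N$ by declaring that
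$u_N=(1,\dots,1)/\sqrt N$ is an eigenvector with eigenvalue
$\lambda_N=\lambda_n$. With this choice the eigenvalues of $X$ are still in
increasing order, so Lemma \ref{schur} applies to the projection $\Pi$ onto
the span of $u_1,\dots,u_k$. Since $k \leq n$, the rows and columns of
$\Pi$ sum to $0$.

By (\ref{basic}), we have
$$q_{ij}=\frac{X_{ii}+X_{jj}}{2}-X_{ij}.$$
This also holds when $i=j$. We square both sides, multiply by $\Pi_{ij}$,
and sum. The terms $X_{ii}^2$ and $X_{jj}^2$ contribute nothing, because
the rows and columns of $\Pi$ sum to $0$. What remains is
$$\sum_{i,j}\Pi_{ij}q_{ij}^2=\sum_{i,j}\Pi_{ij}X_{ij}^2
-2\sum_i(\Pi X)_{ii}X_{ii}+\frac12\sum_{i,j}\Pi_{ij}X_{ii}X_{jj}.$$
The last sum is non-negative, because $\Pi$ is positive semidefinite. So
the right side is at least $S-\tr(\Pi X^2)$. Lemma \ref{schur} now gives
$$\sum_{a=1}^k \langle \Gamma(Q \circ Q)u_a,u_a\rangle
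=-\sum_{i,j}\Pi_{ij}q_{ij}^2 \leq \tr(\Pi X^2)=\sum_{a=1}^k\lambda_a^2.$$
By (\ref{fan}), the left side is at least the sum of the $k$ smallest
eigenvalues of $\Gamma(Q \circ Q)$. This proves Theorem \ref{key}, and with
it Theorems \ref{main} and \ref{stretch}.

\section{Altitudes}

\subsection{The Altitude of the Square Root}

Let $h(t)$ be the altitude of $\Delta_t$ from the $N$th vertex. For a
positive definite operator $X$ on $W$, define
$$m(X)=\tfrac12 \min\{\langle Xu,u\rangle:\ u \in W,\ u_N=1\}.$$
Here $u_N$ is the last coordinate of $u$. The function $m$ is superadditive
and homogeneous of degree $1$. By (\ref{norm}), we have $h(t)^2=m(A_t)$. In
particular, the squared altitude of $R_1$ is
$$\kappa=m(I)=\frac{n+1}{2n}.$$

\begin{lemma}
\label{height}
$m(B)^2 \geq \kappa\, m(A)$.
\end{lemma}

\startproof
By Corollary \ref{bs} and Lemma \ref{gram}, there is a simplex with
vertices $y_1,\dots,y_N$ such that $\|y_i-y_j\|^2=d_{ij}$. The square of
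its altitude from $y_N$ is $\eta=m(B)$. Put the foot of this altitude at
the origin. Then $y_1,\dots,y_n$ lie in a linear subspace of dimension
$n-1$, and $d_{iN}=\eta+\|y_i\|^2$ for $i \leq n$. There are real numbers
$w_1,\dots,w_n$ with $\sum w_i=1$ and $\sum w_iy_i=0$. In this proof all
sums run from $1$ to $n$. Define
$$Y=\sum w_i\,y_iy_i^T, \hskip 25pt \tau=\tr Y, \hskip 25pt
\rho=\sum w_i\|y_i\|^4.$$
Expanding the squares and using $\sum w_iy_i=0$, we find that
$$\sum_i w_id_{iN}^2=\eta^2+2\eta\tau+\rho, \hskip 25pt
\sum_{i,j}w_iw_jd_{ij}^2=2\rho+2\tau^2+4\tr Y^2.$$
The symmetric matrix $Y$ has rank at most $n-1$, so
$\tr Y^2 \geq \tau^2/(n-1)$. Testing $A$ on $u=(-w_1,\dots,-w_n,1)$ gives
\begin{align*}
m(A) &\leq \sum_i w_id_{iN}^2-\frac12\sum_{i,j}w_iw_jd_{ij}^2
=\eta^2+2\eta\tau-\tau^2-2\tr Y^2\\
&\leq \eta^2+2\eta\tau-\frac{n+1}{n-1}\tau^2
\leq \eta^2+\frac{n-1}{n+1}\eta^2=\frac{\eta^2}{\kappa}.
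\end{align*}
The last inequality comes from maximizing over $\tau$.
\finishproof

\subsection{Proof of Theorem \ref{alt}}

By (\ref{pencil}) and Lemma \ref{height},
$$h(t)^2 \geq m(A)+2t\,m(B)+t^2\kappa \geq \big(h(0)+t\sqrt\kappa\big)^2.$$
Since $t\sqrt\kappa$ is the altitude of $R_t$, and any vertex can be
numbered last, this proves the first statement.

The inradius $r$ of a simplex with altitudes $h_1,\dots,h_N$ satisfies
$1/r=\sum 1/h_i$. Equivalently,
$$r=\min\Big\{\sum p_i^2h_i:\ \sum p_i=1\Big\}.$$
This is an increasing and superadditive function of $(h_1,\dots,h_N)$. So
the second statement follows from the first.

\section{Other Geometries}

\subsection{Hyperbolic Simplices}

We identify symmetric matrices with bilinear forms. Call an $N \times N$
symmetric matrix $M$ {\it admissible\/} if its diagonal entries are
non-negative, its other entries are positive, and it has one positive and
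$n$ negative eigenvalues. In this case the sheet of the hyperboloid
$M(x,x)=1$ which meets the positive orthant is a model of hyperbolic
$n$-space. The rays through $e_1,\dots,e_N$ are the vertices of a simplex
in this model, and the $i$th vertex is ideal when $M_{ii}=0$. A list $D$
with positive off-diagonal entries belongs to a compact hyperbolic
$n$-simplex if and only if the matrix $\{\cosh d_{ij}\}$ is admissible.

Let $\Omega=\{x:\ x_i>0,\ \sum x_i=1\}$. Radial projection identifies
$\Omega$ with the interior of the simplex. The squared hyperbolic length of
a tangent vector $u$ at $x \in \Omega$ is
\begin{equation}
\label{metric}
g_M(x;u)=\frac{M(x,u)^2-M(x,x)M(u,u)}{M(x,x)^2}
=\max_{r \in \R}\frac{-M(u+rx,u+rx)}{M(x,x)}.
\end{equation}
Multiplying $M$ by a positive constant does not change $g_M$. The next
lemma is a version of the classical fact that the Hilbert metric increases
when its domain shrinks.

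\begin{lemma}
\label{shrink}
Suppose that $M$ is admissible and that $P$ is positive definite. Suppose
that $M'=M-P$ has non-negative diagonal entries and positive off-diagonal
entries. Then $M'$ is admissible, and $g_{M'}(x;u)>g_M(x;u)$ for all
nonzero tangent vectors $u$.
\end{lemma}

\startproof
The form $M'$ is negative definite on any $n$-dimensional subspace on which
$M$ is, and $M'(x,x)>0$ for $x \in \Omega$. So $M'$ is admissible. Fix the
value of $r$ which attains the maximum for $M$ in (\ref{metric}). Replacing
$M$ by $M'$ increases the numerator, which is positive, and decreases the
denominator, which stays positive.
\finishproof

Now let $D$ be the list of a compact hyperbolic $n$-simplex. Put
$$M_t=\{\cosh (D+t)_{ij}\}, \hskip 30pt K=\{e^{-d_{ij}}\}.$$
Both matrices have $1$'s on the diagonal. The following lemma is known; see
[{\bf FaH}].

\begin{lemma}
\label{kernel}
$K$ is positive semidefinite.
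\end{lemma}

\startproof
In the Klein model the vertices are points $z_i$ of the open unit ball, and
$\cosh d_{ij}=c_ic_j(1-\langle z_i,z_j\rangle)$ with
$c_i=(1-\|z_i\|^2)^{-1/2}$. Thus
$$\frac{1}{\cosh d_{ij}}=\frac{1}{c_ic_j}\sum_{p \geq 0}
\langle z_i,z_j\rangle^p.$$
By the Schur product theorem, these are the entries of a positive
semidefinite matrix. If $\mu=\cosh d$, then
$e^{-d}=\mu-\sqrt{\mu^2-1}$. For $\mu \geq 1$ this is a convergent power
series in $1/\mu$ with non-negative coefficients. A second application of
the Schur product theorem finishes the proof.
\finishproof

\subsection{Proof of Statement 1 of Theorem \ref{curved}}

We have $\cosh(d+t)=e^t\cosh d-e^{-d}\sinh t$. Correcting the diagonal
entries, we get
\begin{equation}
\label{flow}
e^{-t}M_t=M_0-\frac{1-e^{-2t}}{2}\,K-\frac{(1-e^{-t})^2}{2}\,I.
\end{equation}
The two fractions are strictly increasing in $t$. By Lemma \ref{kernel},
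the matrix $e^{-t}M_t-e^{-t'}M_{t'}$ is positive definite whenever
$0 \leq t<t'$. Lemma \ref{shrink} now shows that every $M_t$ is admissible,
and that the metrics $g_{M_t}$ on $\Omega$ are strictly increasing. Hence
the volumes are strictly increasing.

\subsection{Proof of Statement 2 of Theorem \ref{curved}}

As $t \to \infty$, the matrix in (\ref{flow}) tends to
$M_\infty=M_0-(K+I)/2$. This matrix has zero diagonal, and its other
entries are $e^{d_{ij}}/2$. By Lemma \ref{shrink} it is admissible, so it
defines an ideal simplex $\Delta_\infty$. By monotone convergence,
$\vol(\Delta_t)$ increases to $\vol(\Delta_\infty)$. In particular,
$v(\ell+t)$ tends to the volume $v_\infty$ of the regular ideal simplex.

The cross ratio
$$\frac{(M_\infty)_{12}(M_\infty)_{34}}{(M_\infty)_{13}(M_\infty)_{24}}
=e^{d_{12}+d_{34}-d_{13}-d_{24}}$$
is an isometry invariant of the first four ideal vertices, taken in order.
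Exchanging the second and third vertices inverts it. So it equals $1$ when
$\Delta_\infty$ is regular, and our hypothesis implies that $\Delta_\infty$
is not regular. Haagerup and Munkholm [{\bf HM}] proved that a hyperbolic
$n$-simplex has maximal volume if and only if it is ideal and regular.
Therefore, for large $t$,
$$\vol(\Delta_t)<\vol(\Delta_\infty)<v(\ell+t).$$

\subsection{Proof of Statement 3 of Theorem \ref{curved}}

Consider the list with $d_{12}=d_{13}=d_{23}=a$ and
$d_{14}=d_{24}=d_{34}=b$, where $a,b \in (0,\pi)$. It belongs to a
nondegenerate spherical tetrahedron exactly when the matrix
$\{\cos d_{ij}\}$ is positive definite. This happens exactly when
$$F(a,b)=1+2\cos a-3\cos^2 b>0.$$
Take $\cos a=-2/5$ and $\cos b=1/\sqrt{15}$. Then $F(a,b)=0$, and
$$\frac{d}{dt}F(a+t,b+t)\Big|_{t=0}=\frac{2}{5}\big(\sqrt{14}-\sqrt{21}\big)<0.$$
So there is some $\epsilon>0$ such that $(a-\delta,b-\delta)$ gives a
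nondegenerate tetrahedron for all $\delta \in (0,\epsilon]$.

As $\delta \to 0$, any limiting position of the four vertices lies in a
great $2$-sphere. Also, the tetrahedron stays within distance $b<\pi/2$ of
its fourth vertex. Hence its volume tends to $0$. So, lengthening the
tetrahedron $(a-\epsilon,b-\epsilon)$ by slightly less than $\epsilon$
decreases its volume.

\section{References}

\noindent
[{\bf C}] F. Cailliez, {\it The analytical solution of the additive
constant problem\/}, Psychometrika {\bf 48} (1983) pp 305--308

\medskip\noindent
[{\bf F}] K. Fan, {\it On a theorem of Weyl concerning eigenvalues of
linear transformations I\/}, Proc. Nat. Acad. Sci. USA {\bf 35} (1949)
pp 652--655

\medskip\noindent
[{\bf FaH}] J. Faraut and K. Harzallah, {\it Distances hilbertiennes
invariantes sur un espace homog\`ene\/}, Ann. Inst. Fourier {\bf 24} (1974)
pp 171--217

\medskip\noindent
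[{\bf FH}] P. Finsler and H. Hadwiger, {\it Einige Relationen im
Dreieck\/}, Comment. Math. Helv. {\bf 10} (1937) pp 316--326

\medskip\noindent
[{\bf HLP}] G. H. Hardy, J. E. Littlewood and G. P\'olya,
{\it Inequalities\/}, 2nd edition, Cambridge University Press (1952)

\medskip\noindent
[{\bf HM}] U. Haagerup and H. J. Munkholm, {\it Simplices of maximal volume
in hyperbolic $n$-space\/}, Acta Math. {\bf 147} (1981) pp 1--11

\medskip\noindent
[{\bf R}] I. Rivin, {\it Some observations on the simplex\/},
arXiv:math/0308239 (2003)

\medskip\noindent
[{\bf S}] R. E. Schwartz, {\it Lengthening a tetrahedron\/},
arXiv:1407.4104 (2014)

\medskip\noindent
[{\bf Sc1}] I. J. Schoenberg, {\it Remarks to Maurice Fr\'echet's article
``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es
vectoriellement applicable sur l'espace de Hilbert''\/}, Ann. of Math.
{\bf 36} (1935) pp 724--732

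\medskip\noindent
[{\bf Sc2}] I. J. Schoenberg, {\it On certain metric spaces arising from
Euclidean spaces by a change of metric and their imbedding in Hilbert
space\/}, Ann. of Math. {\bf 38} (1937) pp 787--793

\end{document}
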